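\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathcal{P}}

\title{On the period lengths of $p$-adic Schneider continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J70, 11D88, 11A55.}
\keywords{Schneider continued fractions, period length, square roots.}

\begin{document}

\begin{abstract}
Schneider's algorithm expands a $p$-adic integer as a continued fraction whose partial numerators are powers of $p$. The square root of an integer seldom has a periodic expansion: de Weger found an infinite family with period of length at most $2$, and some exceptional examples outside it. We determine the period lengths that occur, for every prime $p$. Each $\ell\ge1$ is the period length of infinitely many square roots of integers, unless $p=\ell=2$, in which case there is none. We also show that the number of integers up to $X$ with a periodic square root is $\gg\log X\log\log X$ and $\ll X^{1/2-\kappa}$ for some $\kappa=\kappa(p)>0$. In particular, for every $p$, almost all periodic square roots are exceptional.
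\end{abstract}

\maketitle

\section{Introduction}

The real continued fraction of the square root of a positive non-square integer is periodic, and its period is a palindrome followed by one further term. The palindromes that arise are described by a classical theorem of Euler and Muir \cite{Perron}, and every period length occurs infinitely often, even for squarefree integers \cite{Friesen,HK}. Over $\QQ_p$ there are several competing algorithms, the best known being those of Schneider \cite{Sch}, Ruban \cite{Rub} and Browkin \cite{Bro}, and the same questions can be asked for each of them. We refer to \cite{Romeo} for a survey. Here we deal with Schneider's expansions
\[
b_0+\cfrac{p^{a_1}}{b_1+\cfrac{p^{a_2}}{b_2+\ddots}},\qquad 1\le b_n\le p-1,\quad a_n\ge1\qquad(n\ge1).
\]

Bundschuh \cite{Bun} described the expansions of rational numbers and took up the periodicity of square roots. De Weger \cite{Weg} proved that Lagrange's theorem fails, and periodicity was then studied by Tilborghs \cite{Til}, Becker \cite{Bec} and van der Poorten \cite{Poo}. One can decide in finitely many steps whether a given square root is periodic, but this does not tell us which periods exist. In that direction, de Weger showed that for odd $p$ the integers
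\begin{equation}\label{eq:weger}
c=e^2+dp^k,\qquad 1\le e\le \frac{p-1}2,\quad d\mid 2e,\quad d,k\ge1,
\end{equation}
have a periodic square root, of period length at most $2$. He also found some \emph{exceptional} pairs $(c,p)$, such as $(136,3)$, which give a periodic expansion but are not of this form. This leaves the problem of deciding whether every prime has infinitely many exceptional $c$, and which period lengths they can have. To our knowledge it has remained open.

The corresponding problem for Browkin's algorithm goes back to Bedocchi \cite{Bed}, who proved that each odd length occurs only finitely often. Capuano, Murru and Terracini \cite{CMT} obtained infinitely many square roots for each length $2^n$, $n\ge1$, and Barbero, Murru and Urani \cite{BMU} recently treated all even lengths. These constructions rely on having infinitely many partial quotients at one's disposal, of both signs and dense in a real interval. Schneider's algorithm has only $p-1$ digits, all positive, and a single one when $p=2$.

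In the first part of the paper we describe the periodic square roots by a criterion of Euler--Muir type (Theorem \ref{thm:criterion} and Proposition \ref{prop:other}). Apart from one square root of $p^2+1$, they come from palindromes, and a palindrome occurs exactly when a certain linear congruence is solved by a power of $p$.

In the second part we solve the problem stated above. We prove that \emph{for every prime $p$ and every $\ell\ge1$ with $(p,\ell)\ne(2,2)$, infinitely many square roots of integers have a Schneider expansion of period length $\ell$} (Theorem \ref{thm:main}). They generate infinitely many quadratic fields, and the excluded case does not occur at all. For instance, if $p$ is odd, $\ell\ge3$ and $m\ge1$, one can take
\[
c=\Big(\frac{p-1}{2}\Big)^2+x+x(x-p)\,\frac{p^{\ell-2}-(-1)^\ell}{p^{\ell}-(-1)^\ell},\qquad x=p^{2\ell m+1}.
\]
The proof repeats a short period several times and then increases its two outer exponents by a multiple of a multiplicative order. The latter device is used in \cite[Theorem 5.6]{CMT} for the central partial quotient of a Browkin period. Finally, we estimate the number of periodic square roots (Theorem \ref{thm:count}), and we deduce that the family \eqref{eq:weger} has density zero among them.

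\section{Preliminaries and notation}\label{sec:pre}

The facts in this section and in the next one are essentially known, see \cite{Bun,Weg,Til,Bec,Poo}. We include their proofs, which are short.

We fix a prime $p$, possibly $p=2$, and write $v$ for the $p$-adic valuation. A \emph{digit} is an element of $\{1,\dots,p-1\}$, and $\PP=\{p,p^2,p^3,\dots\}$. Implied constants depend only on $p$. The conjugate of a quadratic irrational $\alpha\in\QQ_p$ is denoted by $\alpha'$.

Given $\alpha=\alpha_0\in\ZZ_p^\times$, let $b_n$ be the digit congruent to $\alpha_n$ modulo $p$. If $\alpha_n=b_n$ the algorithm stops. Otherwise we put
\begin{equation}\label{eq:algo}
x_{n+1}=p^{v(\alpha_n-b_n)}\in\PP,\qquad \alpha_{n+1}=\frac{x_{n+1}}{\alpha_n-b_n}\in\ZZ_p^\times .
\end{equation}
For a non-zero $\alpha\in p\ZZ_p$ one starts with $b_0=0$ and continues in the same way. The $\alpha_n$ are the \emph{complete quotients}, and we write
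\[
\alpha=\langle b_0,x_1,b_1,x_2,b_2,\dots\rangle .
\]
We call $\alpha$ \emph{periodic} if the sequence of pairs $(b_n,x_{n+1})$ is infinite and eventually periodic, and \emph{purely periodic} if it is periodic from the start. The \emph{period length} is the least number of pairs in a period.

The \emph{code} of a unit $\alpha$ is the sequence $(d_0,d_1,\dots)$ that has $b_n$ in position $v(x_1\cdots x_n)$, for each $n\ge0$ for which $b_n$ is defined, and $0$ elsewhere.

\begin{lemma}\label{lem:code}
For every $j\ge1$, the first $j$ entries of the code give a bijection between $(\ZZ/p^j\ZZ)^\times$ and the strings $(d_0,\dots,d_{j-1})\in\{0,\dots,p-1\}^j$ with $d_0\neq0$. Consequently, every infinite sequence $b_0,x_1,b_1,\dots$ of digits and elements of $\PP$ is the expansion of exactly one unit.
\end{lemma}

\begin{proof}
We show by induction on $j$ that two units $\alpha,\gamma$ are congruent modulo $p^j$ if and only if their codes agree in the first $j$ places. Either condition forces them to have the same digit $b_0$. If $v(\alpha-b_0)\ge j$, both conditions say that $v(\gamma-b_0)\ge j$. If $a=v(\alpha-b_0)<j$, both imply $v(\gamma-b_0)=a$. Then $v(\alpha-\gamma)=a+v(\alpha_1-\gamma_1)$, and the inductive hypothesis applies.

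So the map is well defined and injective, and both sets have $(p-1)p^{j-1}$ elements. The last assertion follows by letting $j\to\infty$.
\end{proof}

In particular, $\alpha$ is periodic if and only if two of its complete quotients coincide. Part a) of the next lemma is due to Bundschuh \cite{Bun}.

\begin{lemma}\label{lem:real}
Let $\alpha$ be periodic.
\begin{itemize}
\item[a)] If $\alpha\in\QQ$, then its period is the single pair $(p-1,p)$.
\item[b)] If $\alpha\notin\QQ$, then $\alpha$ is quadratic and there is an embedding $\QQ(\alpha)\to\RR$ under which $\alpha_n>b_n$ for all $n\ge0$. Moreover $\alpha_n\alpha_n'<0$ whenever $\alpha_n$ is purely periodic.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\alpha_k=\alpha_{k+\ell}$, and put
\[
P=\prod_{n=k}^{k+\ell-1}\begin{pmatrix}b_n&x_{n+1}\\1&0\end{pmatrix}=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad \Pi=x_{k+1}\cdots x_{k+\ell}.
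\]
Then $A,B,C>0$, $D\ge0$ and $\det P=\pm\Pi$. By \eqref{eq:algo}, the vector $(\alpha_k,1)^T$ is an eigenvector of $P$ with eigenvalue $\lambda=\alpha_{k+1}\cdots\alpha_{k+\ell}\in\ZZ_p^\times$.

a) If $\alpha$ is rational, then $\lambda$ is an integer dividing $\Pi$ and prime to $p$. So $\lambda=\pm1$, and the other eigenvalue is $\pm\Pi$. Let $w=(p,1)^T$. For a digit $b$ and $x\in\PP$ we have, componentwise,
\[
\begin{pmatrix}b&x\\1&0\end{pmatrix}w=\begin{pmatrix}bp+x\\p\end{pmatrix}\le xw,
\]
and the inequality is strict in the first component unless $(b,x)=(p-1,p)$. If the period contains any other pair, it follows that $Pw\le\Pi w$ and $Pw\neq\Pi w$. Multiplying by a positive left Perron eigenvector of $P$, we see that the spectral radius of $P$ is less than $\Pi$, a contradiction.

b) We have $C\alpha_k^2+(D-A)\alpha_k-B=0$, hence $\alpha_k\alpha_k'=-B/C<0$. So the field is real, and $\alpha_k>0$ under one of its embeddings. Then $\alpha_{k+i\ell}>0$ for all $i\ge0$, and descending induction gives $\alpha_n=b_n+x_{n+1}/\alpha_{n+1}>b_n$ for all $n$.
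\end{proof}

Inequalities between elements of $\QQ(\alpha)$ will always refer to the embedding in b).

\section{Regular numbers and symmetry of the period}\label{sec:reg}

We call a quadratic irrational $\alpha\in\ZZ_p^\times$ \emph{regular} if $\alpha'\in p\ZZ_p$. The term is taken from \cite[Section 3]{CMT}, where the analogous version of Galois' theorem is proved for Browkin's algorithm.

\begin{proposition}\label{prop:regular}
Let $\alpha$ be regular.
\begin{itemize}
\item[a)] Every $\alpha_n$ is regular, and $v(\alpha_n')=v(x_n)$ for $n\ge1$.
\item[b)] If $\alpha$ is periodic, then it is purely periodic.
\item[c)] In that case, extend $\alpha_n,b_n,x_n$ periodically to all $n\in\ZZ$ and put $\gamma_n=-x_n/\alpha_n'$. Then
\[
\gamma_{n+1}=b_n-\alpha_n'=\langle b_n,x_n,b_{n-1},x_{n-1},\dots\rangle .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Conjugating \eqref{eq:algo} gives
\begin{equation}\label{eq:conj}
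-\frac{x_{n+1}}{\alpha_{n+1}'}=b_n-\alpha_n'.
\end{equation}
If $\alpha_n$ is regular, the right-hand side is a unit congruent to $b_n$ modulo $p$. This proves a) by induction. It also shows that $\alpha_{n+1}$ determines $x_{n+1}$ and $b_n$, hence $\alpha_n$. So $\alpha_{n+1}=\alpha_{n+1+\ell}$ implies $\alpha_n=\alpha_{n+\ell}$, which proves b). Finally, the $\gamma_n$ are units by a), and \eqref{eq:conj} reads $\gamma_{n+1}=b_n+x_n/\gamma_n$. This is one step of the algorithm, and c) follows.
\end{proof}

A \emph{word} with $n\ge1$ digits is a sequence $W=(b_1,x_2,b_2,\dots,x_n,b_n)$ of digits $b_i$ and elements $x_i\in\PP$. It is a \emph{palindrome} if it equals its reverse.

\begin{corollary}\label{cor:sym}
Let $\alpha$ be regular and periodic, with period length $\ell$, and assume that $\alpha+\alpha'=b_0$. If $\ell=1$, then $\alpha=\langle\overline{b_0,x}\rangle$ with $x\in\PP$. If $\ell\ge2$, then
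\[
\alpha=\langle\overline{b_0,x,W,x}\rangle,
\]
where $x\in\PP$ and $W$ is a palindrome with $\ell-1$ digits.
\end{corollary}

\begin{proof}
We have $\gamma_1=b_0-\alpha'=\alpha$. Comparing the two expansions gives $b_n=b_{-n}$ and $x_{n+1}=x_{-n}$ for all $n$.
\end{proof}

\section{A criterion for the periodicity of square roots}\label{sec:criterion}

Let $c$ be a non-square integer with a square root $\delta\in\ZZ_p$. We say that $\delta$ is \emph{principal} in the following two cases, and we attach to it numbers $t,N,\beta$:
\begin{itemize}
\item $p$ is odd and $\delta\equiv e\pmod p$ with $1\le e\le\frac{p-1}2$. We put $t=2e$, $N=c-e^2$ and $\beta=\delta+e$.
\item $p=2$ and $\delta\equiv1\pmod 4$. We put $t=1$, $N=\frac{c-1}4$ and $\beta=\frac{\delta+1}2$.
\end{itemize}
If $p\nmid c$, exactly one of $\pm\delta$ is principal. In both cases $N\in p\ZZ$, and $\beta$ is the only unit satisfying
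\begin{equation}\label{eq:beta}
\beta^2-t\beta=N .
\end{equation}
It is regular, and its first digit is $t=\beta+\beta'$. Since $\beta-t$ equals $\delta-e$ or $(\delta-1)/2$, we have $\beta_1=\delta_1$. Hence $\delta$ is periodic if and only if $\beta$ is, with the same period length.

We call $t$ a \emph{trace digit} if $t$ is an even digit, for $p$ odd, or $t=1$, for $p=2$. Every trace digit $t$ and every $N\in p\ZZ$ for which \eqref{eq:beta} has irrational roots come from a principal square root, namely that of
\[
c(t,N)=\begin{cases}t^2/4+N&\text{if $p$ is odd},\\ 1+4N&\text{if }p=2.\end{cases}
\]

To a word $W=(b_1,x_2,\dots,x_n,b_n)$ we attach the matrix
\[
M(W)=\begin{pmatrix}b_1&1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\0&x_2\end{pmatrix}\begin{pmatrix}b_2&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}1&0\\0&x_n\end{pmatrix}\begin{pmatrix}b_n&1\\1&0\end{pmatrix}.
\]
If $W$ is a palindrome, this matrix is symmetric, and we write
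\[
M(W)=\begin{pmatrix}K&L\\L&H\end{pmatrix},\qquad N_{t,W}(X)=\frac{X(tL+HX)}{K}.
\]
Here $K,L\ge1$, $H\ge0$ and $L^2\neq HK$. Moreover $K\equiv b_1\cdots b_n\pmod p$, so that $p\nmid K$.

\begin{lemma}\label{lem:formula}
Let $t$ be a digit, $x\in\PP$ and $W$ a palindrome. The unit $\beta=\langle\overline{t,x}\rangle$ satisfies $\beta^2-t\beta=x$. The unit $\beta=\langle\overline{t,x,W,x}\rangle$ satisfies $\beta^2-t\beta=N_{t,W}(x)$.
\end{lemma}

\begin{proof}
In the first case $\beta=t+x/\beta$. In the second, $\beta_1$ is the image of $\beta/x$ under the M\"obius transformation $M(W)$. Hence
\[
\beta-t=\frac x{\beta_1}=\frac{x(L\beta+Hx)}{K\beta+Lx}.
\]
When we clear the denominator the terms $Lx\beta$ cancel, leaving $K(\beta^2-t\beta)=tLx+Hx^2$.
\end{proof}

The lemma does not require the displayed period to be minimal, nor $\beta$ to be irrational. Both points matter in Section \ref{sec:periods}.

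\begin{theorem}\label{thm:criterion}
A principal square root $\delta$ is periodic if and only if $N=x$ or $N=N_{t,W}(x)$ for some $x\in\PP$ and some palindrome $W$. In these cases $\beta=\langle\overline{t,x}\rangle$ and $\beta=\langle\overline{t,x,W,x}\rangle$, respectively.
\end{theorem}

\begin{proof}
The condition is necessary by Corollary \ref{cor:sym} and Lemma \ref{lem:formula}. Conversely, by Lemma \ref{lem:code} there is a unit with the stated expansion. It satisfies \eqref{eq:beta} by Lemma \ref{lem:formula}, so it equals $\beta$.
\end{proof}

The remaining square roots contribute at most one example for each prime.

\begin{proposition}\label{prop:other}
A non-principal square root $\delta$ of a non-square integer $c$ is periodic if and only if $p$ is odd and $c=p^2+1$. In that case its period length is $3$.
\end{proposition}

\begin{proof}
Assume that $\delta$ is periodic. Under the embedding of Lemma \ref{lem:real} we have $\delta=\sqrt c>b_0$ and $\delta_1>1$.

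If $p\mid c$, then $\delta_1=x_1/\delta$, so $0<c<x_1^2$. This is impossible, as $x_1^2\mid c$. If $p=2$ and $\delta\equiv3\pmod4$, then $\delta=1+2/\delta_1$, so $1<c<9$. This is impossible, as $c\equiv1\pmod8$.

Hence $p$ is odd and $\delta\equiv e\pmod p$ with $p/2<e<p$. Put $f=p-e$ and $\alpha=\delta-f$. Then $\alpha$ is regular, its first digit is $e-f$, and $\alpha_1=\delta_1$. So $\alpha$ is purely periodic. We use for it the notation of Proposition \ref{prop:regular}. Since $\alpha_{-1}'<0$ by Lemma \ref{lem:real}, we have
\[
\frac{x_0}{\sqrt c+f}=\gamma_0=b_{-1}-\alpha_{-1}'>1,
\]
whence $x_0>e+f=p$. As $v(x_0)=v(\alpha')$, this means that $\delta\equiv-f\pmod{p^2}$. In particular $c=f^2+kp^2$, where $k\ge1$ because $c>e^2>f^2$.

We also get $\delta-e\equiv-p\pmod{p^2}$, so $x_1=p$ and $b_1=p-1$. The inequality $\alpha_1>b_1$ now gives
\[
p<\sqrt c<e+\frac p{p-1}\le e+\frac32 .
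\]
This forces $e=p-1$ and $f=1$, and then $k=1$.

Conversely, let $c=p^2+1$ and $\delta\equiv-1\pmod p$. From $(\delta-p+1)(\delta+p-1)=2p$ and $(\delta+1)(\delta-1)=p^2$ we find
\[
\delta_1=\frac{\delta+p-1}2,\qquad\delta_2=\delta+p-1,\qquad\delta_3=\delta-1,\qquad\delta_4=\delta_1 .
\]
Thus $\delta=\langle p-1,\overline{p,p-1,p,p-2,p^2,p-2}\rangle$.
\end{proof}

\begin{corollary}\label{cor:short}
For odd $p$, a non-square integer has a square root of period length at most $2$ if and only if it has the form \eqref{eq:weger}. For $p=2$, such an integer has the form $1+2^k$, and the period length is never $2$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:other} the root must be principal. Length $1$ corresponds to $N\in\PP$. Length $2$ corresponds to $W=(b)$ with $b\ne t$, and then $N=xt/b$, which is an integer exactly when $b\mid t$. For $p=2$ there is no digit $b\ne t$.
\end{proof}

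So the exceptional integers are those with a square root of period length at least $3$, apart from $p^2+1$ for odd $p$, which is also of the form \eqref{eq:weger}. For $p=2$ we likewise call $c$ exceptional if it has a square root of period length at least $3$.

\section{Square roots with prescribed period length}\label{sec:periods}

\subsection{The general construction}

Theorem \ref{thm:criterion} leads to the following condition. It plays the role that niceness plays in \cite{CMT}.

\begin{definition}
Let $t$ be a trace digit. A palindrome $W$ is \emph{$t$-admissible} if the congruence
\begin{equation}\label{eq:adm}
tL+Hx\equiv0\pmod K
\end{equation}
has a solution $x\in\PP$.
\end{definition}

Since $p\nmid K$, an element $x\in\PP$ solves \eqref{eq:adm} if and only if $N_{t,W}(x)\in\ZZ$, and in that case $N_{t,W}(x)\in p\ZZ$.

To distinguish the quadratic fields we use Siegel's theorem \cite{Siegel} in the following form: if $F\in\QQ[Z]$ has degree at least $3$ and simple roots, then $F(z)$ is a square in $\QQ$ for only finitely many $z\in\ZZ$.

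\begin{lemma}\label{lem:fields}
Let $g\in\QQ[X]$ be non-constant, with simple non-zero roots, and let $D\in\QQ^\times$. Then $Dg(x)$ is a square in $\QQ$ for only finitely many $x\in\PP$.
\end{lemma}

\begin{proof}
Apply Siegel's theorem to the polynomials $Dg(p^iZ^3)$ for $i=0,1,2$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $W\neq(t)$ be a $t$-admissible palindrome with $\ell-1$ digits. Then, for infinitely many $x\in\PP$, the number $c=c(t,N_{t,W}(x))$ is a non-square integer whose principal square root has period length exactly $\ell$. This holds for every solution $x\in\PP$ of \eqref{eq:adm} that exceeds all the powers of $p$ occurring as partial numerators in $W$. Each field $\QQ(\sqrt c)$ arises from only finitely many $x$.
\end{theorem}

\begin{proof}
Let $r$ be the order of $p$ modulo $K$. If $x$ solves \eqref{eq:adm}, so does $xp^r$. Hence there are arbitrarily large solutions. Take one as in the statement, and let $\beta=\langle\overline{t,x,W,x}\rangle$.

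We claim that $\beta$ has period length $\ell$. If $\ell=2$, this holds because $W\ne(t)$. If $\ell\ge3$, then $x$ occurs in the cyclic sequence $x_1,\dots,x_\ell$ exactly twice, in adjacent positions. A shorter period would have to be of length $\ell/2$, and the two positions would be $\ell/2$ apart. This is impossible for $\ell\ge3$.

By Lemma \ref{lem:real} a), $\beta$ is irrational. By Lemma \ref{lem:formula} it satisfies \eqref{eq:beta} with $N=N_{t,W}(x)\in p\ZZ$. So $c$ is a non-square integer, and its principal square root has period length $\ell$.

Finally, $\QQ(\sqrt c)=\QQ(\sqrt{g(x)})$, where
\[
g(X)=t^2+4N_{t,W}(X)=\frac{4H}KX^2+\frac{4tL}KX+t^2 .
\]
We have $g(0)\ne0$. The polynomial $g$ is either linear, or quadratic with discriminant $16t^2(L^2-HK)/K^2\ne0$. Hence Lemma \ref{lem:fields} applies.
\end{proof}

It remains to find admissible palindromes of every length. For a general palindrome, \eqref{eq:adm} is a discrete logarithm problem for a modulus whose factorization we do not control. If the palindrome comes from a repeated period, however, a solution is known in advance.

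\begin{proposition}\label{prop:repeat}
Let $t$ be a trace digit and $y\in\PP$.
\begin{itemize}
\item[a)] The palindrome $(t,y,t,y,\dots,y,t)$ is $t$-admissible, whatever its number of digits.
\item[b)] If $y$ solves \eqref{eq:adm} for a palindrome $W$, then
\[
(W,y,t,y,W,y,t,y,\dots,y,t,y,W)
\]
is $t$-admissible, whatever the number of copies of $W$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be the palindrome in question and put $\beta=\langle\overline{t,y,V,y}\rangle$. This is the same sequence as $\langle\overline{t,y}\rangle$ in case a), and as $\langle\overline{t,y,W,y}\rangle$ in case b). Applying Lemma \ref{lem:formula} to both descriptions, we see that $N_{t,V}(y)=\beta^2-t\beta$ equals $y$ or $N_{t,W}(y)$, respectively. So it is an integer.
\end{proof}

The solution $x=y$ gives back the short period, but the large solutions provided by Theorem \ref{thm:family} do not. This yields our main result.

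\begin{theorem}\label{thm:main}
Let $p$ be a prime and $\ell\ge1$.
\begin{itemize}
\item[a)] If $(p,\ell)\ne(2,2)$, there are infinitely many non-square integers $c$, prime to $p$, whose principal square root has a periodic Schneider expansion of period length $\ell$. They can be chosen so that the fields $\QQ(\sqrt c)$ are pairwise distinct. For odd $p$, the first digit can be any prescribed $e\in\{1,\dots,\frac{p-1}2\}$.
\item[b)] If $(p,\ell)=(2,2)$, no square root of a non-square integer has period length $\ell$.
\end{itemize}
In particular, every prime has infinitely many exceptional integers.
\end{theorem}

\begin{proof}
Let $t=2e$ for odd $p$, and $t=1$ for $p=2$. For $\ell\ge3$, apply Theorem \ref{thm:family} to the palindrome $(t,p,t,\dots,p,t)$ with $\ell-1$ digits, which is $t$-admissible by Proposition \ref{prop:repeat}. For $\ell=2$ and $p$ odd, apply it to $W=(1)$, for which $K=1$.

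For $\ell=1$, take $c=c(t,x)$ with $x\in\PP$ and $x>p$. The unit $\langle\overline{t,x}\rangle$ is irrational by Lemma \ref{lem:real} a) and satisfies \eqref{eq:beta} with $N=x$. Lemma \ref{lem:fields} applies to $g(X)=t^2+4X$.

Part b) is contained in Corollary \ref{cor:short}.
\end{proof}

\subsection{Some explicit families}

In general the order of $p$ modulo $K$ may be very large. It is small if we repeat the period $(p-1,p)$, which is the expansion of the rational number $-1$. Note that $p-1$ is a trace digit for every $p$. Put
\[
u_k=\frac{p^k-(-1)^k}{p+1},\qquad\text{so that}\qquad u_0=0,\quad u_1=1,\quad u_{k+1}=(p-1)u_k+pu_{k-1}.
\]

\begin{proposition}\label{prop:explicit}
Let $\ell\ge3$, and let $x\in\PP$ satisfy $x>p$ and $x\equiv p\pmod{u_\ell}$. Put
\[
N=x+x(x-p)\frac{u_{\ell-2}}{u_\ell}.
\]
Then $c=c(p-1,N)$ is a non-square integer with $c\le5x^2$, and its principal square root has period length $\ell$. One can take $x=p^{2\ell m+1}$ for any $m\ge1$.
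\end{proposition}

\begin{proof}
Let $W=(p-1,p,\dots,p,p-1)$ have $\ell-1$ digits. By induction on $\ell\ge2$ we have $K=u_\ell$, $L=u_{\ell-1}$ and $H=u_{\ell-2}$. Hence
\[
(p-1)L+Hx=u_\ell+(x-p)u_{\ell-2}.
\]
So $x$ solves \eqref{eq:adm}, we have $N=N_{p-1,W}(x)$, and Theorem \ref{thm:family} applies. Since $u_{\ell-2}\le u_\ell$, we get $N\le x^2$ and $c\le(p-1)^2+4N\le5x^2$. The last assertion holds because $u_\ell$ divides $p^{2\ell}-1$.
\end{proof}

Taking $m=1$, we obtain infinitely many $c$ with period length at least $\frac{\log c}{4\log p}-2$.

\begin{example}
For $p=2$, the choices $(\ell,x)=(3,2^3)$ and $(4,2^5)$ give $c=97$ and $c=897$. For $p=3$, the choices $(3,3^7)$ and $(4,3^5)$ give the principal roots
\[
\sqrt{684532}=\langle1,\overline{3^7,2,3,2,3^7,2}\rangle,\qquad
\sqrt{6076}=\langle1,\overline{3^5,2,3,2,3,2,3^5,2}\rangle .
\]
\end{example}

\begin{example}
Let $p=3$, $t=2$ and $W=(1,3,1,3,1)$. Then $(K,L,H)=(7,4,1)$, and \eqref{eq:adm} holds exactly for $x=3^{6m+3}$ with $m\ge0$. So the integers
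\[
c=1+\frac{x(x+8)}7=136,\ 55368280,\ \dots
\]
have a square root of period length $6-2=4$, the number of digits of $W$ plus one. The first of them is de Weger's example. Repeating $W$ as in Proposition \ref{prop:repeat} b) gives infinite families of period length $4n$, for every $n\ge1$.
\end{example}

\section{The number of periodic square roots}\label{sec:count}

By Lemma \ref{lem:real}, a non-square integer with a periodic square root is positive. Let $S(X)$ be the number of such integers up to $X$.

\begin{theorem}\label{thm:count}
There is $\kappa=\kappa(p)>0$ such that, for large $X$,
\[
\log X\log\log X\ll S(X)\ll X^{1/2-\kappa}.
\]
\end{theorem}

\begin{proof}
In Proposition \ref{prop:explicit}, take $x=p^{2\ell m+1}$ with $\ell\ge3$ and $m\ge1$. The integer $c$ determines the period length $\ell$ and the power $x=p^{v(N)}$, so distinct pairs $(\ell,m)$ give distinct integers. Moreover $c\le5p^{4\ell m+2}$. The number of these pairs with $\ell m\le T$ is $\gg T\log T$ for large $T$, which proves the lower bound.

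For the upper bound, by Proposition \ref{prop:other} it suffices to fix a trace digit $t$ and to count the $N\le X$ for which the unit $\beta$ of \eqref{eq:beta} is irrational and periodic. Under the real embedding we have $\beta>t$, so $N>0$. Write $N=xQ$ with $x\in\PP$ and $p\nmid Q$. Since $\beta-t=xQ/\beta$, we have
\[
x_1=x,\qquad\beta\equiv t\pmod x,\qquad\beta_1=\beta/Q .
\]
From $\beta_1>1$ we get $\beta>Q$ and $x>\beta-t$. Hence $Q<x+t<2x$, and
\begin{equation}\label{eq:Q}
Q\le\min(2x,X/x).
\end{equation}

We claim that there is $\kappa\in(0,\frac14]$ such that, for every $x$ and every $Y\ge1$, only $O(Y^{1-2\kappa})$ values $Q\in[Y,2Y)$ occur. We may assume that $Y\ge p^4$ and that at least one value occurs. Let $j\ge2$ be the largest integer with $p^j\le Y^{1/2}$. Then $p^j\le Y/2\le x$ by \eqref{eq:Q}, so
\[
\beta_1\equiv t/Q\pmod{p^j}.
\]
By Lemma \ref{lem:code}, the class of $Q$ modulo $p^j$ corresponds bijectively to the initial segment $d=(d_0,\dots,d_{j-1})$ of the code of $\beta_1$.

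Fix $d$, and let $r(d)$ be the number of indices $i\le j-2$ with $d_id_{i+1}\neq0$. The string $d$ determines an initial word $(b_1,x_2,\dots,x_k,b_k)$ of the expansion of $\beta_1$, and exactly $r(d)$ of the numbers $x_2,\dots,x_k$ equal $p$.

We give $(1,\infty)$ the metric $|\log z_1-\log z_2|$. For a digit $b$ and $y\in\PP$, the map $z\mapsto b+y/z$ sends $(1,\infty)$ to itself. Its derivative in this metric has absolute value
\[
\frac y{bz+y}\le\frac y{y+1}.
\]
So the map does not increase distances. For $y=p$ it contracts them by the factor $\theta=p/(p+1)$, and its image has diameter at most $\log(p+1)$. All the real numbers $\beta_n$ lie in $(1,\infty)$. Therefore, if $r(d)\ge1$, the number $\log\beta_1$ lies in an interval that depends only on $d$ and has length at most $\theta^{r(d)-1}\log(p+1)$.

On the other hand, regard the positive root $\beta$ of $\beta^2-t\beta=xQ$, and $\beta_1=\beta/Q$, as functions of the real variable $Q$. Then
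\[
\frac{d\log\beta_1}{d\log Q}=\frac{\beta-t}{2\beta-t}-1<-\frac12 .
\]
It follows that the values $Q\in[Y,2Y)$ with string $d$ lie in an interval of length $O(\theta^{r(d)}Y)$. This is trivially true for $r(d)=0$ as well. These values lie in a single class modulo $p^j$, so there are $O(1+\theta^{r(d)}Yp^{-j})$ of them.

Counting only the disjoint pairs $(d_0,d_1),(d_2,d_3),\dots$ in $r(d)$, we obtain
\[
\sum_d\theta^{r(d)}\le p^j\eta^{\lfloor j/2\rfloor},\qquad\eta=1-\Big(1-\frac1p\Big)^2(1-\theta)<1 .
\]
Hence the number of values $Q\in[Y,2Y)$ is $O(p^j+Y\eta^{j/2})$. Since $Y^{1/2}/p<p^j\le Y^{1/2}$, this proves the claim.

Summing over dyadic ranges of $Q$ and using \eqref{eq:Q}, we conclude that
\[
S(X)\ll1+\sum_{x\in\PP}\min(x,X/x)^{1-2\kappa}\ll X^{1/2-\kappa}.\qedhere
\]
\end{proof}

\begin{corollary}
For every prime $p$, the proportion of exceptional integers among those counted by $S(X)$ tends to $1$ as $X\to\infty$.
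\end{corollary}

\begin{proof}
By Corollary \ref{cor:short}, only $O(\log X)$ integers up to $X$ have a square root of period length at most $2$.
\end{proof}

\begin{remark}
We do not determine the order of magnitude of $S(X)$. By Theorem \ref{thm:criterion}, this amounts to counting the palindromes for which \eqref{eq:adm} is solved by a small power of $p$.
\end{remark}

\end{document}
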